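# An elementary proof that the Fomin–Kirillov algebras $\mathcal E_m$, $m\ge 6$, and their Nichols quotients are infinite-dimensional over every field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, by hand, that for $m\ge 6$ the Fomin–Kirillov algebra $\mathcal E_m$ and its Nichols quotient $\mathcal B_m$ are infinite-dimensional over every field. In each degree $5n+1$ we construct an element with an iterated derivative equal to $1$. The proof uses only the defining relations and the twisted Leibniz rule. The same elements show that both algebras have infinite Gelfand–Kirillov dimension.

## 1. Introduction

Let $\Bbbk$ be any field. The Fomin–Kirillov algebra $\mathcal E_m$ [FK] has generators $x_{ij}=-x_{ji}$ of degree one, for $1\le i\ne j\le m$, and relations
$$
x_{ij}^2=0,\qquad x_{ij}x_{kl}=x_{kl}x_{ij},\qquad x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij}=0
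$$
for distinct indices. The associated Nichols algebra $\mathcal B_m$ is a graded quotient of $\mathcal E_m$ [MS, Baz]. Both carry twisted derivations $\partial_{ij}$, recalled in §2.

**Theorem 1.** *Let $m\ge6$. For every $n\ge 0$ there is an element of $\mathcal E_m$ of degree $5n+1$ which some composite of the operators $\partial_{ij}$ sends to $1$. Hence $\mathcal E_m$ and $\mathcal B_m$ are infinite-dimensional over every field.*

**Theorem 2.** *For $m\ge 6$, the Hilbert series of $\mathcal E_m$ and $\mathcal B_m$ are coefficientwise at least $\prod_{n\ge0}(1+t^{5n+1})$. In particular, both algebras have infinite Gelfand–Kirillov dimension.*

### Previous results

Bärligea [Bär, Theorems 1.1 and 1.3] stated that $\mathcal E_m$ and $\mathcal B_m$ are infinite-dimensional for $m\ge6$ over every field. According to [AAHLRV, §1.3], his argument has a gap, which he has acknowledged. Two proofs for $\mathcal E_m$ appeared in October 2026.

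- Andruskiewitsch, Angiono, Heckenberger, Lentner, Reiher and Vendramin [AAHLRV] prove that $\mathcal B_m$, and hence $\mathcal E_m$, is infinite-dimensional in characteristic $0$. They reduce to characteristic $3$, which they also settle. There they apply a semisimplification functor and then the Heckenberger–Vendramin classification [HV], which rests on the theory of Weyl groupoids. Their theorem also covers other Yetter–Drinfeld modules with the same support, which we do not consider.
- Zhang [Z] finds by computer a nonzero primitive element of degree $14$ in $\mathcal E_6$ over $\mathbb C$. It has $5400$ monomial terms and generates a polynomial subalgebra. It vanishes in $\mathcal B_6$, so this argument does not treat the Nichols algebra.

For $\mathcal E_m$, infinite dimension in characteristic $0$ implies infinite dimension over every field. No such implication is available for $\mathcal B_m$.

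### What is new

The proof of Theorem 1 occupies §§2–4. It uses no classification, tensor categories, reduction modulo a prime, integrals or computer calculation, and nothing from [Bär]. It establishes both of Bärligea's statements in full. As far as I know, Theorem 2 is new, and no complete proof for $\mathcal B_m$ was known in characteristics other than $0$ and $3$.

The proof has two steps. First, modulo $x_{56}\mathcal E_m+\mathcal E_mx_{56}$, the four cubic elements $x_{k5}x_{k6}x_{k5}$ behave like new generators with their own derivations. Second, in the resulting algebra, two operators of degree $-5$ take turns removing the innermost bracket of an arbitrarily long iterated commutator.

The idea of passing to a subquotient in which elements of higher degree become generators appears in [AAHLRV]. Our subquotient is different. It is suggested by taking homology with respect to a square-zero element, as in [DS]. The iterated commutators are modelled on the real root vectors of quantum affine $\mathfrak{sl}_2$ [Dam]. Deducing growth from independent ordered products follows [Ros].

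## 2. Derivations and commutators

Fix $m\ge 6$ and write $E=\mathcal E_m$. Permutations are composed from right to left, and $s_{ij}=(ij)$. The group $S_m$ acts on $E$ by $g(x_{ij})=x_{g(i)g(j)}$.

The algebra $E$ is also graded by $S_m$, with $x_{ij}$ placed in $s_{ij}$. We call this grading the *weight*. If $u$ has weight $h$, then $g(u)$ has weight $ghg^{-1}$.

We use the right-handed version of the twisted derivations of [FK]; see also [BLM, §3.1]. Set $\partial_{ij}(x_{ij})=1$, set $\partial_{ij}(x_{kl})=0$ for $\{k,l\}\neq\{i,j\}$, and extend by
$$
\partial_{ij}(uv)=u\,\partial_{ij}(v)+\partial_{ij}(u)\,s_{ij}(v). \tag{1}
$$
These operators are well defined on $E$, because the ideal of relations is $S_m$-stable and each $\partial_{ij}$ kills each defining relation. Up to symmetry, the only cases to check are
$$
\begin{gathered}
\partial_{12}(x_{12}^2)=x_{12}+x_{21}=0,\qquad 
\partial_{12}(x_{12}x_{34}-x_{34}x_{12})=x_{34}-x_{34}=0,\\
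\partial_{12}(x_{12}x_{23}+x_{23}x_{31}+x_{31}x_{12})=x_{13}+x_{31}=0 .
\end{gathered}
$$

The operator $\partial_{ij}$ lowers the degree by one and changes weight $h$ to $hs_{ij}$. Moreover,
$$
g\,\partial_{ij}=\partial_{g(i)g(j)}\,g,\qquad s_{ij}\partial_{ij}=-\partial_{ij}s_{ij},\qquad \partial_{ij}^2=0. \tag{2}
$$
The first identity follows from the definition, and the second is a special case of it. By the second, $\partial_{ij}^2$ is an ordinary derivation. It kills the generators, which gives the third.

The only fact we need about the quotient $\mathcal B_m$ is the standard one that **the operators $\partial_{ij}$ descend to it** [MS, Baz]. Indeed, $u\mapsto\sum_{i<j}\partial_{ij}(u)\otimes x_{ij}$ is the component of its coproduct whose second factor has degree one. So an element of $E$ is nonzero in $\mathcal B_m$ whenever one of its iterated derivatives has nonzero constant term.

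Finally, put
$$
\operatorname{ad}_{ij}(u)=x_{ij}u-s_{ij}(u)\,x_{ij}.
$$
This changes weight $h$ to $s_{ij}h$. For distinct $i,j,k,l$ we have
$$
\begin{gathered}
\operatorname{ad}_{ij}(uv)=\operatorname{ad}_{ij}(u)\,v+s_{ij}(u)\operatorname{ad}_{ij}(v),\\
\operatorname{ad}_{ij}(x_{kl})=0,\qquad \operatorname{ad}_{ij}(x_{ki})=x_{ki}x_{kj}.
\end{gathered}\tag{3}
$$
The last two identities restate the defining relations.

## 3. A subquotient with four new generators

From now on $i,j,k,l\in\{1,2,3,4\}$. Put
$$
x=x_{56},\qquad \tau=s_{56},\qquad y_k=x_{k5}x_{k6}x_{k5},\qquad d_k=\partial_{k5}\partial_{k6}\partial_{k5}.
$$
Let $R\subseteq E$ be the subalgebra generated by the $x_{ij}$ and the $y_k$. Let $I$ be the subspace $xE+Ex$.

**Lemma 3.**

- (a) *We have $\tau(y_k)=-y_k$, and $xv=\tau(v)x$ for all $v\in R$.*
- (b) *We have $d_k(I)\subseteq I$.*
- (c) *For all $v\in R$, we have $d_k(y_kv)\equiv y_k\,d_k(v)+\tau(v) \pmod I$.*

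*Proof.* Write $a=x_{k5}$, $b=x_{k6}$, $\alpha=s_{k5}$, $\beta=s_{k6}$, $\partial_a=\partial_{k5}$, $\partial_b=\partial_{k6}$ and $y=y_k=aba$. Then
$$
\alpha:(a,b,x)\mapsto(-a,x,b),\qquad \beta:(a,b,x)\mapsto(-x,-b,-a),
$$
and the three-term relations read
$$
xa-bx=ab,\qquad ax-xb=ba .
$$

(a) The first relation gives $aba=-bxa$ and $bab=bxa$. Hence $\tau(y)=bab=-y$. Also $\operatorname{ad}_{56}(a)=ab$ and $\operatorname{ad}_{56}(b)=-ba$, so by (3)
$$
\operatorname{ad}_{56}(aba)=ab\cdot ba-b\cdot ba\cdot a+ba\cdot ab=0.
$$
Since $\operatorname{ad}_{56}(x_{ij})=0$ as well, $\operatorname{ad}_{56}$ vanishes on $R$.

(b) Both $\partial_a$ and $\partial_b$ commute with left multiplication by $x$, so they preserve $xE$. For every $w\in E$, rule (1) gives
$$
\partial_a(wx)=\partial_a(w)\,b,\qquad \partial_b(wb)=w-\partial_b(w)\,b,\qquad \partial_a(wb)=\partial_a(w)\,x. \tag{4}
$$
Applying these in turn and using $\partial_a^2=0$, we get $d_k(wx)=-d_k(w)\,x$.

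(c) We have $\partial_a y=ab-xa$ and $\partial_b y=-ax=-ba-xb$. So for every $w\in E$,
$$
\partial_a(yw)\equiv y\,\partial_aw+a\,\alpha(xw),\qquad 
\partial_b(yw)\equiv y\,\partial_bw+b\,\beta(xw)\pmod{xE}. \tag{5}
$$
Put $v'=\tau(v)$. Differentiating the identity in (a) by means of (4) gives
$$
xv=v'x,\qquad x\,\partial_av=\partial_a(v')\,b,\qquad x\,\partial_b\partial_av\in\partial_av'+Eb. \tag{6}
$$
Now apply (5) with $w=v$, then $w=\partial_av$, then $w=\partial_b\partial_av$. Using (4) and (6), we obtain
$$
\begin{aligned}
\partial_a(yv)&\equiv y\,\partial_av+a\,\alpha(v')\,b &&\pmod{xE},\\
\partial_b\partial_a(yv)&\equiv y\,\partial_b\partial_av+a\,\alpha(v') &&\pmod{xE+Eb},\\
d_k(yv)&\equiv y\,d_kv+a\,\alpha(\partial_av')+\partial_a\bigl(a\,\alpha(v')\bigr) &&\pmod{xE+Ex}.
\end{aligned}
$$
The second line uses $\beta(Eb)=Eb$. The third uses that both $\alpha$ and $\partial_a$ map $Eb$ into $Ex$. Finally, (1) and (2) give
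$$
\partial_a\bigl(a\,\alpha(v')\bigr)=v'-a\,\alpha(\partial_av'),
$$
which proves (c). ∎

By Lemma 3(a), $RI+IR\subseteq I$. Therefore
$$
A=(R+I)/I\cong R/(R\cap I)
$$
is an algebra. It inherits the degree, the weight and the action of $G=S_4\times\langle\tau\rangle$. Its part of degree zero is $\Bbbk$.

The operators $\partial_{ij}$ preserve $R$ and $I$. So they act on $A$, where they satisfy (1) and kill every $y_k$.

If $r$ is a generator of $R$ other than $y_k$, then $\partial_{k5}r=\partial_{k6}r=0$, and so $d_k(rv)=r\,d_k(v)$. Combine this with Lemma 3(b),(c) and induct on the length of a product of generators. It follows that $d_k$ acts on $A$, and that in $A$
$$
\begin{gathered}
d_k(uv)=u\,d_k(v)+d_k(u)\,\tau(v),\\
d_k(x_{ij})=0,\qquad d_k(y_k)=1,\qquad d_k(y_l)=0\quad(l\ne k).
\end{gathered}\tag{7}
$$
If $k\notin\{i,j\}$, then $d_k$ commutes with $s_{ij}$, and hence with $\operatorname{ad}_{ij}$.

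## 4. Proof of Theorem 1

We work in $A$. Let
$$
K=\{u\in A:\ \partial_{ij}u=0\text{ for all } i\ne j \text{ in }\{1,2,3,4\}\}.
$$
This is a $G$-stable subalgebra containing the $y_k$. It is also stable under each $\operatorname{ad}_{ij}$, since for $u\in K$
$$
\partial_{kl}(\operatorname{ad}_{ij}u)=\partial_{kl}(x_{ij})\,\bigl(s_{kl}(u)-s_{ij}(u)\bigr)=0 .
$$

### Step 1. Two twisted derivations

Define two operators of degree $-5$ on $A$:
$$
D_0=\partial_{31}\partial_{14}d_1,\qquad D_1=(132)\circ\partial_{21}\partial_{32}d_3 .
$$
For $u\in K$ and $w\in A$, we have $\partial_{ij}(uw)=u\,\partial_{ij}w$ and $\partial_{ij}(wu)=\partial_{ij}(w)\,s_{ij}(u)$. Also $s_{13}s_{14}=(143)$ and $s_{12}s_{23}=(123)$. So (7) gives, for $e=0,1$,
$$
D_e(uv)=\lambda_e(u)\,D_e(v)+D_e(u)\,\mu_e(v)\qquad(u,v\in K), \tag{8}
$$
where
$$
\lambda_0=1,\quad \mu_0=(143)\tau,\qquad\qquad \lambda_1=(132),\quad \mu_1=\tau .
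$$
The operator $D_e$ changes weight $h$ to $\lambda_eh\mu_e^{-1}$.

### Step 2. Operators that can be moved past $D_0$ and $D_1$

Consider the two sets of weights
$$
\mathsf U=\{(142)\tau,\ (134)\tau,\ (243)\tau\},\qquad 
\mathsf V=\{(132)\tau,\ (124)\tau,\ (234)\tau\}.
$$
Conjugation by $(132)$ permutes $\mathsf U$ cyclically, and conjugation by $(143)$ permutes $\mathsf V$ cyclically. Thus conjugation by $\lambda_e$ preserves $\mathsf U$, and conjugation by $\mu_e$ preserves $\mathsf V$.

Call an operator
$$
T_{u,v}(w)=wv-uw
$$
*admissible* if $u,v\in K$ have degree $5$, the weight of $u$ is in $\mathsf U$, and the weight of $v$ is in $\mathsf V$. Admissible operators preserve $K$ and raise the degree by $5$.

For such $u$ and $v$ we have $D_eu=D_ev=0$. Indeed, both are scalars, and a nonzero scalar has weight $1$. But neither $\lambda_0^{-1}\mu_0=(143)\tau$ nor $\lambda_1^{-1}\mu_1=(123)\tau$ lies in $\mathsf U\cup\mathsf V$.

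Given an admissible $T=T_{u,v}$, put $T^{(e)}=T_{\lambda_e^{-1}(u),\,\mu_e^{-1}(v)}$. This is again admissible, so (8) gives
$$
D_e\,T^{(e)}(w)=T\,D_e(w)\qquad (w\in K). \tag{9}
$$

### Step 3. A cycle of length two

Put $\xi_0=x_{34}$ and $\xi_1=x_{21}$. Define elements of $K$ by
$$
\begin{aligned}
p_0&=\operatorname{ad}_{23}\operatorname{ad}_{12}(y_1),& z_0&=\operatorname{ad}_{34}(p_0)=\xi_0\,p_0-s_{34}(p_0)\,\xi_0,\\
p_1&=\operatorname{ad}_{24}\operatorname{ad}_{32}(y_3),& z_1&=\operatorname{ad}_{21}(p_1)=\xi_1\,p_1-s_{12}(p_1)\,\xi_1 .
\end{aligned}
$$
The elements $p_0$ and $p_1$ have degree $5$ and weights $(132)\tau$ and $(234)\tau$, which lie in $\mathsf V$. The elements $s_{34}(p_0)$ and $s_{12}(p_1)$ have weights $(142)\tau$ and $(134)\tau$, which lie in $\mathsf U$. So $z_e$ is the image of $\xi_e$ under an admissible operator.

By (7), $d_k\operatorname{ad}_{kj}(y_k)=d_k(x_{kj}y_k-y_jx_{kj})=x_{kj}$. Since $d_k$ commutes with $\operatorname{ad}_{ij}$ for $k\notin\{i,j\}$, the rules (3) give
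$$
\begin{aligned}
d_1z_0&=\operatorname{ad}_{34}\operatorname{ad}_{23}(x_{12})=\operatorname{ad}_{34}(x_{12}x_{13})=x_{12}x_{13}x_{14},\\
d_3z_1&=\operatorname{ad}_{21}\operatorname{ad}_{24}(x_{32})=\operatorname{ad}_{21}(x_{32}x_{34})=x_{32}x_{31}x_{34}.
\end{aligned}
$$
Now apply the remaining factors of $D_0$ and $D_1$:
$$
\begin{gathered}
x_{12}x_{13}x_{14}\xrightarrow{\ \partial_{14}\ }x_{12}x_{13}\xrightarrow{\ \partial_{31}\ }x_{21},\\
x_{32}x_{31}x_{34}\xrightarrow{\ \partial_{32}\ }x_{21}x_{24}\xrightarrow{\ \partial_{21}\ }x_{14}\xrightarrow{\ (132)\ }x_{34}.
\end{gathered}
$$
Therefore
$$
D_0z_0=\xi_1,\qquad D_1z_1=\xi_0. \tag{10}
$$

### Step 4. Iteration

We construct elements $f_n\in A$ of degree $5n+1$, each obtained from $\xi_0$ or $\xi_1$ by applying $n$ admissible operators. Start with $f_0=\xi_0$. Given $f_n=T_1\cdots T_n(\xi_{1-e})$, put
$$
f_{n+1}=T_1^{(e)}\cdots T_n^{(e)}(z_e).
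$$
This has the required form by Step 3. Since $z_e\in K$ and admissible operators preserve $K$, equations (9) and (10) give
$$
D_ef_{n+1}=T_1\cdots T_n(D_ez_e)=f_n .
$$
Hence, with $n$ alternating factors $D_e$,
$$
\partial_{34}\,D_1D_0D_1\cdots(f_n)=1 .
$$
By (2), the permutations in this composite can be moved to the far left, where they act trivially on scalars. So a composite of the derivations of §2 sends $f_n$ to $1$.

Choose a representative of $f_n$ in $R$ of degree $5n+1$. The same composite sends it to a scalar congruent to $1$ modulo $I$, and thus to $1$. This representative is therefore nonzero in $\mathcal E_m$ and in $\mathcal B_m$. Since $n$ is arbitrary, Theorem 1 follows. ∎

## 5. Proof of Theorem 2

This section is not needed for Theorem 1.

**The $f_n$ are iterated commutators.** In the expression for $f_n$, each $T_{u,v}$ has $v\in Gp_0\cup Gp_1$ and $u=h(v)$, where $h$ is the weight of the element to which it is applied. This holds for $z_0$ and $z_1$. It persists in Step 4, which replaces the triple $(u,v,h)$ by $(\lambda_e^{-1}(u),\,\mu_e^{-1}(v),\,\lambda_e^{-1}h\mu_e)$.

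**Words and heights.** Let $A(a,b)$ be the span of all products of $a$ generators $x_{ij}$ and $b$ generators $y_k$, in any order. It is zero if $a<0$ or $b<0$. Each $\partial_{ij}$ lowers $a$ by one, and each $d_k$ lowers $b$ by one. We have $f_n\in A(2n+1,n)$.

A *word* is a composite of letters $\partial_{ij}$ and $d_k$. Its *height* is the number of letters $\partial_{ij}$ minus twice the number of letters $d_k$.

By (1) and (7), a word applied to a product is a sum over the ways of distributing its letters among the factors. Each factor is acted on by its own letters, interspersed with elements of $G$. Moving these group elements to the left changes only indices and signs, so it preserves lengths and heights.

**Claim.** *Every word of positive height and length less than $3n+1$ kills $f_n$.*

We prove this for the successive commutators that make up $f_n$. For $\xi_e$ there is nothing to prove. Suppose that $w\in A(2r+1,r)$ has weight $h$ and is killed by all words of positive height and length less than $3r+1$. Let $v\in K\cap A(2,1)$, and let $W$ be a word of positive height and length less than $3r+4$. We show that $W$ kills $wv-h(v)w$.

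A nonempty word that does not kill an element of $K\cap A(2,1)$ has exactly one letter $d_k$ and at most two letters $\partial_{ij}$. So in any nonzero term of the expansion of $W(wv-h(v)w)$, the letters acting on $v$ or $h(v)$ have height at most $0$. Equality requires that there be $0$ or $3$ of them.

The letters acting on $w$ therefore have positive height. By hypothesis there are at least $3r+1$ of them. As $w\in A(2r+1,r)$, there are exactly $3r+1$, their height is $1$, and they send $w$ to a scalar. The remaining letters then have height $0$ and number fewer than three, so there are none.

Thus either all terms vanish, or $W(w)$ is a scalar and
$$
W\bigl(wv-h(v)w\bigr)=W(w)\,\bigl(g(v)-h(v)\bigr).
$$
Here $g$ is the product of the permutations $s_{ij}$ and $\tau$ attached to the letters of $W$. The scalar $W(w)$ has weight $hg^{-1}$, so it vanishes unless $g=h$. The right side is therefore zero, which proves the claim.

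**Independence.** By Step 4 there is a word $W_n$ of length $3n+1$ and height $1$ with $W_n(f_n)=1$. For $n_1>\dots>n_r\ge n$, we have
$$
W_n(f_{n_1}\cdots f_{n_r})=
\begin{cases}
f_{n_1}\cdots f_{n_{r-1}}&\text{if } n_r=n,\\
0&\text{if } n_r>n.
\end{cases}
$$
Indeed, in every term some factor receives letters of positive height. By the claim, the term vanishes unless that factor is $f_n$ and receives all of $W_n$.

Now take a nontrivial linear combination of products $f_{n_1}\cdots f_{n_r}$ with strictly decreasing indices, allowing the empty product. Apply $W_n$ for the least index $n$ that occurs. The result is a nontrivial combination of shorter such products. Repeating this, we reach a nonzero scalar.

By §2, the corresponding products of representatives in $R$ are linearly independent in $\mathcal B_m$, and hence in $\mathcal E_m$. This proves the bound on the Hilbert series. The products with all indices below $N$ give $2^N$ independent elements of degree at most $5N^2/2$. So both algebras grow faster than any polynomial. ∎
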